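\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbf{E}}

\title{Monotone Codewords are Cumulative Probabilities:\\
A Short Proof that Language Modeling is Monotone Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazor, Morgan and Pass (2026) proved that efficient next-token predictors and efficient monotone compression schemes can be converted into each other, losing at most two bits in one direction and nothing in the other. To obtain a predictor from a compressor, they build a sampler, prove that it is monotone, recover its cumulative distribution function by a search over its random seeds, and finally remove a length bound by lazy sampling.

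We give a short, self-contained proof of the full equivalence that needs none of these four steps. A suitable cumulative distribution function can be read off the codewords: it is the running maximum of the binary fractions $0.\Enc(x)111\ldots$. When the code is prefix-free in the ordinary sense, this gives each next-token probability from four calls to the encoder.
\end{abstract}

\section{Introduction}

Prediction and compression have been linked since the work of Shannon \cite{Sha48}. A model that gives a string probability $p$ yields a codeword of about $\log(1/p)$ bits, and a codeword of $k$ bits suggests the probability $2^{-k}$. Del\'etang et al.\ \cite{DRD24} tested both directions experimentally in the setting of large language models, and \cite{GNO26} surveys the theory.

Once efficiency is required, the two directions behave differently. Arithmetic coding turns an efficient next-token predictor into an efficient compressor. In the other direction, the natural probability of a prefix is a sum over exponentially many continuations. Mazor, Morgan and Pass \cite{MMP26} showed that this obstacle disappears if the compressor is \emph{monotone}, meaning that it preserves lexicographic order. Their proof, the only one we know of, reaches the predictor through an intermediate sampling algorithm. This leads us to ask:

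\begin{center}
\emph{Can the predictor be written down directly from the codewords?}
\end{center}

We show that it can, and that the resulting proof takes about half a page.

\subsection{Our Results}

Let $D$ be a distribution over strings of $m$ tokens. An autoregressive model is \emph{$\delta$-optimal} for $D$ if its expected log-loss is at most $H(D)+\delta$. A compression scheme is $\delta$-optimal if its expected length obeys the same bound.

\paragraph{A direct proof of the equivalence.}
We reprove the main theorem of \cite{MMP26} (their Theorem 1.1, formalized as their Theorems 3.2 and 3.3).

\begin{theorem}[Theorems \ref{thm:forward} and \ref{thm:converse}, informal]\label{thm:main}
For every distribution $D$ and every $\delta$:
\begin{itemize}
\item An efficient $\delta$-optimal autoregressive model yields an efficient, monotone, prefix-free, $(\delta+2)$-optimal compression scheme.
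\item An efficient, monotone, prefix-free, $\delta$-optimal compression scheme yields an efficient $\delta$-optimal autoregressive model.
\end{itemize}
\end{theorem}

We keep the full strength of the original. Both reductions are black-box, the constants are the same, and the second reduction is given neither a decoder nor a bound on the codeword length. The results of \cite{MMP26} on one-way functions are separate theorems, and we do not revisit them.

\paragraph{The prefix-freeness requirement.}
In \cite{MMP26}, and in Theorem \ref{thm:main}, prefix-freeness is a weak condition: a codeword may extend another codeword, provided the longer one encodes a string outside the support of $D$. This is the only reason our proof contains a binary search. For ordinary prefix-free codes, four encoder calls give a next-token probability (Corollary \ref{cor:four}). Under the weak condition some search is unavoidable, since any deterministic reduction needs at least $m-1$ calls (Proposition \ref{prop:lower}).

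\subsection{Technical Overview}

\paragraph{From models to codes.}
This direction is the classical code of Gilbert and Moore \cite{GM59}. We lay out the strings in order along $[0,1]$, each occupying an interval as long as its probability, and encode a string by the leading bits of its midpoint. To treat strings of probability zero within the same argument, we first give every string a long key, and then truncate the keys.

\paragraph{From codes to models.}
A codeword $c$ determines the interval of reals whose binary expansion begins with $c$. This interval has length $2^{-\len(c)}$ and right endpoint $R(c)=0.c111\ldots$. For a monotone code that is prefix-free in the ordinary sense, these intervals do not overlap and run from left to right. So $x\mapsto R(\Enc(x))$ is already a cumulative distribution function (CDF), of total mass at most $1$, whose jump at $x$ is at least $2^{-\len(\Enc(x))}$.

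Under the weak condition an interval can lie inside an earlier one, and then the right endpoints may decrease. Taking the running maximum $F$ repairs this. In the following example the third input is outside the support.
\begin{center}
\begin{tabular}{lcccc}
\toprule
codeword $\Enc(x)$ & $00$ & $10$ & $100$ & $11$\\
\midrule
right endpoint $R(\Enc(x))$ & $1/4$ & $3/4$ & $5/8$ & $1$\\
running maximum $F(x)$ & $1/4$ & $3/4$ & $3/4$ & $1$\\
probability of $x$ & $1/4$ & $1/2$ & $0$ & $1/4$\\
\bottomrule
\end{tabular}
\end{center}
The maximum ranges over exponentially many inputs, but only codewords that are prefixes of $\Enc(x)$ can attain it, so it is easy to compute.

\paragraph{Comparison with \cite{MMP26}.}
Their second reduction decodes a random seed, with a fallback rule for seeds that do not decode. It then needs a case analysis to show that this sampler is monotone (their Claim 3.4), a binary search over seeds to evaluate the CDF (their Claim 3.5), and lazy versions of both the sampler and the search to handle an unknown seed length. The single definition $F(x)=\max_{y\le x}R(\Enc(y))$ replaces all of this. It is monotone by construction, and it involves no seeds. If codewords have at most $\lambda$ bits and the alphabet is $\Sigma$, dropping the outer search also lowers the cost of a probability from $O(\lambda^2m\log|\Sigma|)$ to $O(\lambda m\log|\Sigma|)$ encoder calls.

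We retain several ingredients of \cite{MMP26}: the goal of giving $x$ probability at least $2^{-\len(\Enc(x))}$, the passage through a CDF, decoding by binary search, and breaking ties by appending the input. For the first reduction we claim only a tidier presentation; see also \cite{TVZ05,HMS23}.

\paragraph{Other related work.}
Viewing codewords as intervals is the textbook proof of Kraft's inequality \cite{CT06}. Monotone codes are classically called \emph{alphabetic}, and their Kraft-type conditions \cite{Yeu91,Nak91} reflect the same left-to-right picture; see the survey \cite{BDV25}. Gagie \cite{Gag06} recovers a distribution from such a code in time linear in the number of codewords, which is exponential in our setting. Efficiently computable CDFs were studied by Levin \cite{Lev86}. Their equivalence with efficiently computable next-token probabilities is Claim 2.13 of \cite{MMP26}, and \cite{ABL26} attributes it to Fortnow. We prove the parts of these facts that we use.

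\section{Definitions}

Logarithms are in base 2. We write $\len(u)$ for the length of a string $u$ and $\varepsilon$ for the empty string. Every string is a prefix of itself. Binary strings are compared lexicographically, with $0<1$ and with a proper prefix preceding its extensions.\footnote{The definition in \cite{MMP26} also permits the opposite order on the two output symbols, which amounts to renaming them.}

All objects are indexed by a parameter $n$, which we omit outside theorem statements. The alphabet $\Sigma=\Sigma_n$ has polynomial size and an efficiently computable order $\prec_n$, the length $m=m(n)$ is polynomial, and $D=D_n$ is a distribution over $\Sigma^m$ with Shannon entropy $H(D)$. \emph{Efficient} means computable in time polynomial in $n$. Our reductions are deterministic and uniform, although their oracles may be non-uniform.

We identify $\Sigma^m$, in lexicographic order, with the integers $1,\ldots,N$, where $N=|\Sigma|^m$. This is efficient: sort $\Sigma$, read a string as a numeral in base $|\Sigma|$, and add one. We write $\langle x\rangle$ for the integer $x$ in binary, padded to $\lceil\log(N+1)\rceil$ bits. The strings that begin with a given prefix $u$ form a block $\{a_u+1,\ldots,b_u\}$ whose endpoints are efficiently computable. If $\len(u)<m$, the blocks of $u\sigma$ for $\sigma\in\Sigma$ partition the block of $u$.

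\subsection{Compression}

\begin{definition}
An \textbf{encoding} is an injective map $\Enc:\Sigma^m\to\{0,1\}^*$, whose values are called \textbf{codewords}. It is
\begin{itemize}
\item \textbf{monotone} if $y<x$ implies $\Enc(y)<\Enc(x)$;
\item \textbf{prefix-free} for $D$ if, whenever $x\in\supp(D)$ and $y\ne x$, $\Enc(y)$ is not a prefix of $\Enc(x)$;
\item \textbf{fully prefix-free} if the previous condition holds for all $x\in\Sigma^m$;
\item \textbf{$\delta$-optimal} for $D$ if $\E_{x\leftarrow D}[\len(\Enc(x))]\le H(D)+\delta$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact:search}
If $\Enc$ is monotone, then $O(\log N)$ calls to $\Enc$ suffice to decide whether a string $c$ is a codeword and, if so, to decode it.
\end{fact}
\begin{proof}
The list $\Enc(1),\ldots,\Enc(N)$ is sorted, so we can search it for $c$ by bisection.
\end{proof}

\subsection{Autoregressive Models}

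\begin{definition}
An \textbf{autoregressive model} $\M$ specifies a distribution $\M(\cdot\mid u)$ over $\Sigma$ for every string $u$ of fewer than $m$ tokens. It is \textbf{efficient} if these probabilities are rationals that can be computed exactly in polynomial time. The probability that its output begins with $u$, and its \textbf{loss} on $x\in\Sigma^m$, are
\[
D_\M(u)=\prod_{i=1}^{\len(u)}\M(u_i\mid u_{<i}),
\qquad
L(\M,x)=-\log D_\M(x).
\]
The model is \textbf{$\delta$-optimal} for $D$ if $\E_{x\leftarrow D}[L(\M,x)]\le H(D)+\delta$.
\end{definition}

By Gibbs' inequality \cite{CT06}, the expected loss is at least $H(D)$, with equality exactly when $D_\M=D$ on $\Sigma^m$. A model is therefore $\delta$-optimal exactly when its expected loss is within $\delta$ of the best possible, as in \cite{MMP26}.

\section{Autoregressive Models and Compression}

In both directions we compare length and loss one string at a time. The statements about optimality then follow by averaging over $D$.

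\subsection{Models Imply Monotone Compression}

As in \cite{MMP26}, the encoder receives a polynomial bound $\ell(n)$, which we take to be an integer, such that every nonzero output probability is at least $2^{-\ell(n)}$. Every efficient model has such a bound, since $D_\M(x)$ is a product of $m$ rationals of polynomial bit length.

\begin{theorem}[{\cite[Theorem 3.2]{MMP26}}]\label{thm:forward}
There is an oracle-aided algorithm $\Enc^{(\cdot)}$ with the following property. Let $\{\M_n\}$ be an efficient family of models, and let $\ell$ be a polynomial such that $D_{\M_n}(x)\ge2^{-\ell(n)}$ whenever $D_{\M_n}(x)>0$. Then $\Enc_n=\Enc^{\M_n,\prec_n}(1^n,\ell(n),\cdot)$ is monotone, fully prefix-free, and efficiently encodable and decodable, and
\[
\len(\Enc_n(x))\le L(\M_n,x)+2\qquad\text{for every }x.
\]
In particular, if $\M_n$ is $\delta(n)$-optimal for $D_n$, then $\Enc_n$ is $(\delta(n)+2)$-optimal for $D_n$.
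\end{theorem}

\begin{proof}
Write $P=D_\M$ and $\mu(x)=\sum_{y<x}P(y)+P(x)/2$. Then $\mu$ is nondecreasing, and $|\mu(x)-\mu(y)|\ge P(x)/2$ for all $y\neq x$. Define the \emph{key} $K(x)$ to be the first $\ell+2$ bits of the binary expansion of $\mu(x)$, followed by $\langle x\rangle$. (We use terminating expansions where possible, and $1=0.111\ldots$.) The keys have equal length and increase strictly with $x$.

If $P(x)=0$, let $\Enc(x)=K(x)$. Otherwise let $\Enc(x)$ consist of the first
\[
k=\lfloor-\log P(x)\rfloor+2\le\ell+2
\]
bits of $K(x)$. The length bound is immediate.

\emph{Order and prefixes.} For $y\ne x$, the codeword $\Enc(x)$ is not a prefix of $K(y)$. This is clear if $P(x)=0$. If $P(x)>0$, being a prefix would force $|\mu(x)-\mu(y)|\le2^{-k}<P(x)/2$, which is false. So the first position at which two keys differ lies within both codewords. Hence neither codeword is a prefix of the other, and the codewords are ordered as the keys are.

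\emph{Efficiency.} Grouping the strings $y<x$ by the first position at which they differ from $x$ gives
\[
\sum_{y<x}P(y)=\sum_{i=1}^m\ \sum_{\sigma\prec x_i}P(x_{<i}\sigma).
\]
This has at most $m|\Sigma|$ terms, each a product of at most $m$ next-token probabilities. Exact rational arithmetic therefore gives $\Enc(x)$ in polynomial time. Fact \ref{fact:search} gives the decoder.
\end{proof}

\subsection{Monotone Compression Implies Models}

\begin{theorem}[{\cite[Theorem 3.3]{MMP26}}]\label{thm:converse}
There is an oracle-aided algorithm $\M^{(\cdot)}$ with the following property. Let $\{\Enc_n\}$ be an efficient family of monotone encodings, with $\Enc_n$ prefix-free for $D_n$. Then $\M_n(\sigma\mid u)=\M^{\Enc_n,\prec_n}(1^n,\sigma,u)$ is an efficient autoregressive model, and
\[
L(\M_n,x)\le\len(\Enc_n(x))\qquad\text{for every }x\in\supp(D_n).
\]
In particular, if $\Enc_n$ is $\delta(n)$-optimal for $D_n$, then so is $\M_n$.
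\end{theorem}

\begin{proof}
For a binary string $c$, let $0.c=\sum_ic_i2^{-i}$ and $R(c)=0.c+2^{-\len(c)}\le1$. We use one observation:
\begin{equation}\label{eq:left}
\text{if $y<x$ and $\Enc(y)$ is not a prefix of $\Enc(x)$, then }R(\Enc(y))\le0.\Enc(x).
\end{equation}
Indeed, by monotonicity $\Enc(y)$ begins with $w0$ and $\Enc(x)$ begins with $w1$ for some string $w$, and the number $0.w1$ lies between the two sides.

Put $F(0)=0$ and define
\[
F(x)=\max_{1\le y\le x}R(\Enc(y)),
\qquad
W(u)=F(b_u)-F(a_u),
\qquad
\M(\sigma\mid u)=\frac{W(u\sigma)}{W(u)},
\]
taking $\M(\cdot\mid u)$ to be uniform when $W(u)=0$. Since $F$ is nondecreasing, $W\ge0$. Since the blocks of $u\sigma$ partition the block of $u$, we have $\sum_\sigma W(u\sigma)=W(u)$. So $\M$ is a model.

\emph{Loss.} Let $x\in\supp(D)$. By prefix-freeness, \eqref{eq:left} applies to every $y<x$, so $F(x-1)\le0.\Enc(x)$. Therefore
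\[
W(x)=F(x)-F(x-1)\ge R(\Enc(x))-0.\Enc(x)=2^{-\len(\Enc(x))}.
\]
Every prefix $u$ of $x$ has $W(u)\ge W(x)>0$, so the product defining $D_\M(x)$ telescopes to $W(x)/W(\varepsilon)$. As $W(\varepsilon)=F(N)\le1$, we obtain $D_\M(x)\ge2^{-\len(\Enc(x))}$, which is the loss bound.

\emph{Efficiency.} Let $x$ be any input. By \eqref{eq:left}, an earlier codeword that is not a prefix of $\Enc(x)$ has a smaller value of $R$ than $\Enc(x)$ does. By monotonicity, any codeword that is a prefix of $\Enc(x)$ encodes some $y\le x$. Hence
\begin{equation}\label{eq:local}
F(x)=\max\{R(c):\ c\text{ is a codeword and a prefix of }\Enc(x)\}.
\end{equation}
We evaluate this by testing each of the polynomially many prefixes of $\Enc(x)$ with Fact \ref{fact:search}. Four values of $F$ determine $\M(\sigma\mid u)$ exactly.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Searching and the Prefix-Freeness Requirement}

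This section is not needed for Theorem \ref{thm:main}. It explains when the one remaining search, in \eqref{eq:local}, can be removed.

\subsection{Full Prefix-Freeness Removes the Search}

\begin{corollary}\label{cor:four}
For a monotone, fully prefix-free encoding, each next-token probability of the model in Theorem \ref{thm:converse} can be computed with four calls to $\Enc$.
\end{corollary}
\begin{proof}
The only candidate in \eqref{eq:local} is $c=\Enc(x)$, so $F(x)=R(\Enc(x))$.
\end{proof}

In particular, this applies to the encodings produced by Theorem \ref{thm:forward}.

\subsection{The Weak Condition Forces a Search}

\begin{proposition}\label{prop:lower}
Let $\Sigma=\{0,1\}$ and $m\ge3$. Suppose a deterministic oracle-aided algorithm computes a $0$-optimal model for $D$ whenever its oracle is an encoding that is monotone, prefix-free for $D$, and $0$-optimal for $D$. Then for some such encoding it makes at least $m-1$ calls to compute $\M(0\mid\varepsilon)$.
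\end{proposition}

\begin{proof}
For $j\in\{2,\ldots,N/2\}$ and $c\in\{10,100\}$, consider this monotone encoding:
\[
\begin{array}{c|cccccc}
x&1&1<x<j&j&j<x<N-1&N-1&N\\ \hline
\Enc(x)&0&0\langle x\rangle&c&100\langle x\rangle&101&11
\end{array}
\]
If $c=10$, let $D$ give probabilities $\frac12,\frac14,\frac14$ to $1,j,N$. If $c=100$, let it give probabilities $\frac12,\frac18,\frac18,\frac14$ to $1,j,N-1,N$. In both cases $\Enc$ is prefix-free for $D$ and has expected length $H(D)$. The model must therefore satisfy $D_\M=D$, so $\M(0\mid\varepsilon)$ is $3/4$ in the first case and $5/8$ in the second.

For fixed $j$ the two encodings differ only at $j$, so the algorithm must query $j$. The answer to any other query $x$ depends on $j$ only through whether $x<j$. Within $q$ queries the algorithm can thus reach at most $1+2+\cdots+2^{q-1}=2^q-1$ values of $j$. There are $2^{m-1}-1$ values, so $q\ge m-1$.
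\end{proof}

\section*{Generative AI Use Disclosure}
This paper, including its proofs, was written by an AI system.

\end{document}
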